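# Koszul algebras with three relations: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boocher, Hassanzadeh and Iyengar proved that a Koszul algebra with $g\le 3$ relations has Betti numbers $\beta_i\le\binom gi$. We give a short proof from first principles, valid over every field. It consists of one matrix computation and one argument with cross products. We also prove their four-way characterization of Koszul algebras defined by three quadrics, without using any classification of quadrics.

## 1. Introduction

Let $k$ be a field, let $Q=k[x_1,\dots,x_n]$ be standard graded, and put $\mathfrak m=(x_1,\dots,x_n)$. Let $I\subseteq\mathfrak m^2$ be a homogeneous ideal with $g$ minimal generators, and put $R=Q/I$. Write
$$\beta_{ij}(R)=\dim_k\operatorname{Tor}^Q_i(R,k)_j,\qquad \beta_i(R)=\sum_j\beta_{ij}(R),\qquad P_R=\sum_{i,j}\beta_{ij}(R)s^it^j .$$
The resolution of $k$ over $R$ is *linear for $p$ steps* if $\operatorname{Tor}_i^R(k,k)_j=0$ whenever $i\le p$ and $j\ne i$. The algebra $R$ is *Koszul* if this holds for all $p$.

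The four Betti tables in [BHI, Figure 1] correspond to the polynomials
$$
\begin{aligned}
P_0&=(1+2st^2+s^2t^4)(1+st^2), & P_2&=1+3st^2+2s^2t^3,\\
P_1&=(1+2st^2+s^2t^3)(1+st^2), & P_3&=1+3st^2+3s^2t^3+s^3t^4 .
\end{aligned}
$$

We prove the following two theorems of Boocher, Hassanzadeh and Iyengar [BHI, Theorem 4.5 and Corollary 4.6]. The first is their main result. It answers a question of Avramov, Conca and Iyengar [ACI1, Question 6.5] for $g\le3$.

**Theorem A.** *If $R$ is Koszul and $g\le 3$, then $\beta_i(R)\le\binom gi$ for all $i$. In particular, $\operatorname{pd}_QR\le g$.*

**Theorem B.** *Suppose that $I$ is minimally generated by three quadrics. The following are equivalent.*

1. *$R$ is Koszul.*
2. *The resolution of $k$ over $R$ is linear for $c+1$ steps, where $c=n-\dim R$.*
3. *$P_R$ is one of $P_0,P_1,P_2,P_3$.*
4. *The homology algebra $H(K^R)$ of the Koszul complex of $R$ on $x_1,\dots,x_n$ is generated over $k$ by its linear strand $\bigoplus_i H_i(K^R)_{i+1}$.*

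### Previous proofs

The proof of Theorem A in [BHI] uses minimal models, results of [ACI2] on Koszul homology, and a theorem of Bruns on complete intersections. It also uses Gröbner degenerations with consecutive cancellation, the Evans–Griffith syzygy theorem, and a Boij–Söderberg computation. The proof of Theorem B uses, in addition, D'Alì's classification [D], which is stated in characteristic different from $2$.

The simplest later proof of Theorem A that I know comes from Mastroeni's more general structure theorem for Koszul almost complete intersections [M]. That proof avoids the syzygy theorem and Boij–Söderberg theory, but it still imports two substantial results:

- the theorem of [ACI1] on products in $\operatorname{Tor}^Q(R,k)$;
- [BHI, Corollary 3.4], which rests on minimal models and Bruns's theorem.

The second supplies a nonminimal Koszul syzygy, which is put into normal form by a case analysis. The Hilbert–Burch theorem and a separate bound on the number of linear syzygies complete the argument. Building on this work, Mantero and Mastroeni settled the case $g=4$ [MM1, MM2].

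### What is new

The contribution is the proof, not the statements. Our proof of Theorem A, in Sections 2 and 3, uses none of the results above. Its only inputs are:

- unique factorization in $Q$;
- the graded Nakayama lemma;
- exactness of the Koszul complex on independent linear forms;
- the mapping cone of multiplication by a nonzerodivisor.

There are two simplifications. First, Lemma 1, which was previously deduced from the multiplicative structure of $\operatorname{Tor}$, is read directly from the first three matrices in the resolution of $k$. Second, Lemma 2 removes the need to find and normalize a nonminimal Koszul syzygy, and it bounds the number of linear syzygies at the same time.

Section 4 deduces Theorem B. The only further tool needed there is a standard change-of-rings lemma, whose short proof we include.

### Notation

Vectors are columns, and $u\cdot v=u^Tv$. A vector or matrix is *linear* if its entries are linear forms. Put $x=(x_1,\dots,x_n)^T$, and let $f=(f_1,\dots,f_g)^T$ list minimal homogeneous generators of $I$. Let
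$$Z=\{w\in Q^g: f\cdot w=0\}$$
be the module of syzygies. Let $L\subseteq Z$ be generated by the linear syzygies, and let $B\subseteq Z$ be generated by the Koszul syzygies $f_je_i-f_ie_j$. Thus $B$ consists of the vectors $(N-N^T)f$, where $N$ is a $g\times g$ matrix over $Q$.

Suppose that the $f_i$ are quadrics. We write $r=\beta_{2,3}(R)$ for the dimension of the space of linear syzygies. Replacing $f$ by $Gf$, with $G\in GL_g(k)$, multiplies each of $Z$, $L$, $B$ by $(G^T)^{-1}$. So the condition $Z=L+B$ does not depend on the choice of generators.

## 2. Linear and Koszul syzygies

In this section $g$ is arbitrary. For Koszul algebras the next lemma is [M, Proposition 2.8]. Its formulation in terms of Koszul homology goes back to [ACI1, ACI2].

**Lemma 1.** *If the resolution of $k$ over $R$ is linear for three steps, then $I$ is generated by quadrics and $Z=L+B$.*

*Proof.* Any element of $I$ has the form $x\cdot w$ with $w\in Q^n$. By linearity of the second step, $w$ is congruent modulo $IQ^n$ to a combination of linear vectors $w_i$ with $x\cdot w_i\in I$. Hence $I=(I_2)+\mathfrak mI$, and the $f_i$ are quadrics.

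Choose a linear $n\times g$ matrix $A$ with $x^TA=f^T$. Let $C$ be the matrix with columns $x_je_i-x_ie_j$ for $i<j$. These columns generate the syzygies of $x$ over $Q$. Put $D=(A\mid C)$, and let $b$ be its number of columns. Then
$$x^TD=(f^T\mid 0).\tag{2.1}$$
The sequence
$$R^b\xrightarrow{\ D\ }R^n\xrightarrow{\ x^T\ }R$$
is exact, because $x\cdot w=f\cdot v$ implies $w-Av\in\operatorname{im}C$. The columns of $D$ are linear. They are $k$-independent by (2.1), since the $f_i$ are independent and so are the columns of $C$. The sequence is therefore the beginning of the minimal resolution of $k$. By hypothesis, the kernel of $D$ over $R$ is generated by the images of linear vectors $y_1,\dots,y_p\in Q^b$.

For a vector or matrix with $b$ rows, let a prime denote its first $g$ rows. Define a $Q$-module $Y$ and a $Q$-linear map $\varphi$ by
$$Y=\{(y,M)\in Q^b\oplus Q^{n\times g}: Dy=Mf\},\qquad \varphi(y,M)=y'-M^Tx .$$
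By (2.1), $f\cdot\varphi(y,M)=x^TDy-x^TMf=0$, so $\varphi(Y)\subseteq Z$. Conversely, if $w\in Z$, then $x\cdot Aw=0$, so $Aw\in\operatorname{im}C$. This gives a vector $y$ with $y'=w$ and $Dy=0$, and then $w=\varphi(y,0)$. Thus $\varphi(Y)=Z$.

The entries of $Dy_i$ are quadrics in $I$, so $Dy_i=M_if$ for a constant matrix $M_i$. If $(y,M)\in Y$, then $y$ lies in the kernel of $D$ over $R$. So $y=\sum h_iy_i+Nf$ for some $h_i\in Q$ and $N\in Q^{b\times g}$. Consequently
$$(y,M)=\sum_i h_i\,(y_i,M_i)+(Nf,DN)+(0,E),\qquad\text{where } Ef=0 .$$
Apply $\varphi$ to the three kinds of terms:

- $\varphi(y_i,M_i)$ is a linear syzygy, so it lies in $L$.
- $\varphi(Nf,DN)=(N'-N'^{\,T})f$ by (2.1), so it lies in $B$.
- $\varphi(0,E)=-E^Tx$ lies in $\mathfrak mZ$, because the rows of $E$ are syzygies of $f$.

Hence $Z=L+B+\mathfrak mZ$, and Nakayama's lemma gives $Z=L+B$. ∎

## 3. Three quadrics, and the proof of Theorem A

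First consider two independent quadrics $f_1,f_2$. Their greatest common divisor $d$ has degree $\delta\in\{0,1\}$, and their syzygy module is free on $(f_2/d,-f_1/d)^T$. So their space of linear syzygies has dimension $\delta$, and
$$P_{Q/(f_1,f_2)}=1+2st^2+s^2t^{4-\delta}.\tag{3.1}$$

The next lemma needs no Koszul hypothesis. The cross-product argument in (a) is the familiar mechanism behind the Hilbert–Burch theorem and Saito's freeness criterion [S].

**Lemma 2.** *Let $I$ be generated by three independent quadrics.*

*(a) If the $f_i$ have a common factor, or if $r\ge2$, then $Z=L$ and $P_R$ is $P_2$ or $P_3$.*

*(b) If $r\le 1$, the generators can be chosen so that every linear syzygy has third coordinate zero. For this choice, $(1+st^2)P_{Q/(f_1,f_2)}=P_r$.*

*Proof.* (a) If the $f_i$ have a common factor, then $I=\ell\,(\ell_1,\ell_2,\ell_3)$, where $\ell$ is a linear form and the $\ell_i$ are independent linear forms. The Koszul complex on the $\ell_i$ gives $Z=L$ and $P_R=P_3$.

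Now suppose that there is no common factor, and let $u,v$ be $k$-independent linear syzygies. Let $F$ be the fraction field of $Q$. By unique factorization, if the entries of $a\in Q^3$ have no common factor, then
$$Fa\cap Q^3=Qa.\tag{3.2}$$
The entries of $u$ have no common factor, since dividing by one would give a $k$-linear relation among the $f_i$. By (3.2) and degrees, $v\in Fu$ would force $v\in ku$. Hence $u,v$ form a basis of the plane $f^\perp\subseteq F^3$.

The cross product of two vectors in $f^\perp$ lies in $Ff$. By (3.2), for all $w,z\in Z$ we can therefore write
$$w\times z=[w,z]\,f\qquad\text{with }[w,z]\in Q .$$
Both $u\times v$ and $f$ are nonzero vectors of quadrics, so $[u,v]$ is a nonzero constant. Given $w\in Z$, write $w=\lambda u+\mu v$ with $\lambda,\mu\in F$. Taking cross products with $v$ and with $u$ gives
$$\lambda=\frac{[w,v]}{[u,v]}\in Q,\qquad \mu=\frac{[u,w]}{[u,v]}\in Q .$$
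So $Z=Qu\oplus Qv$, which gives $Z=L$ and $P_R=P_2$.

(b) If $r=0$, any choice of generators will do. Let $r=1$, and let $u$ be a nonzero linear syzygy.

Suppose that the entries of $u$ are $k$-independent. Since $u\cdot f=0$, the vector $f$ is a combination of the Koszul syzygies of $u_1,u_2,u_3$. In other words, $f=u\times v$ for some vector $v$, which we may take to be linear. Then $v\cdot f=0$, and $v\notin ku$ because $f\neq0$. This contradicts $r=1$.

So the entries of $u$ are dependent, and a change of generators makes $u_3=0$. For both values of $r$, the pair $f_1,f_2$ now has exactly $r$ independent linear syzygies. The last assertion follows from (3.1). ∎

**Proposition 3.** *If $I$ is generated by three independent quadrics and $Z=L+B$, then $P_R$ is one of $P_0,P_1,P_2,P_3$.*

*Proof.* If $r\ge2$, apply Lemma 2(a). Otherwise choose generators as in Lemma 2(b). As in [M, proof of Theorem 3.1], we look at last coordinates.

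The third coordinates of the elements of $Z$ form the ideal $(f_1,f_2):f_3$. The third coordinates of elements of $L$ are zero, and those of elements of $B$ lie in $(f_1,f_2)$. Hence $f_3$ is a nonzerodivisor on $S=Q/(f_1,f_2)$. The mapping cone of multiplication by $f_3$ on the minimal resolution of $S$ is then the minimal resolution of $R$. Thus $P_R=(1+st^2)P_S=P_r$. ∎

**Proof of Theorem A.** By Lemma 1, $I$ is generated by quadrics and $Z=L+B$. The case $g\le1$ is trivial, and the case $g=2$ is (3.1). For $g=3$, Proposition 3 shows that the sequence of Betti numbers is $(1,3,3,1)$ or $(1,3,2)$. ∎

## 4. Proof of Theorem B

The following lemma is standard; see [CDR, §3.1].

**Lemma 4.** *Let $S\to T$ be a surjection of standard graded $k$-algebras. If $S$ is Koszul and $\operatorname{Tor}^S_i(T,k)_j=0$ whenever $j>i+1$, then $T$ is Koszul.*

*Proof.* We show by induction on $p$ that $\operatorname{Tor}^T_p(k,k)_j=0$ for $j>p$. Vanishing for $j<p$ is automatic. Use the change-of-rings spectral sequence
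$$E^2_{p,i}=\operatorname{Tor}^T_p(k,k)\otimes_k\operatorname{Tor}^S_i(T,k)\Longrightarrow\operatorname{Tor}^S_{p+i}(k,k).$$
For $m\geq2$, the differential leaving $E^m_{p,0}$ has target $E^m_{p-m,m-1}$. By induction this target lies in internal degrees at most $(p-m)+m=p$. So for $j>p$, the space $\operatorname{Tor}^T_p(k,k)_j$ survives to $E^\infty$. It is then a quotient of $\operatorname{Tor}^S_p(k,k)_j=0$. ∎

Let $I$ be generated by three independent quadrics. We add two conditions to those of Theorem B.

5. *$Z=L+B$.*
6. *There is an ideal $J\subseteq I$, either zero or generated by quadrics with a linear resolution, such that $R$ is the quotient of $Q/J$ by a possibly empty regular sequence of quadrics.*

We prove
$$(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(3)\Rightarrow(6)\Rightarrow(1)\qquad\text{and}\qquad(6)\Rightarrow(4)\Rightarrow(5).$$
Let $(K,\partial)$ be the Koszul complex of $Q$ on $x_1,\dots,x_n$. For a quotient $S$ of $Q$, put $K^S=K\otimes_QS$.

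**(1)⇒(2).** This is immediate.

**(2)⇒(5).** The number $c$ is the height of $I$. If $c\ge2$, apply Lemma 1. If $c=1$, the $f_i$ have a common factor, and Lemma 2(a) applies.

**(5)⇒(3).** This is Proposition 3.

**(3)⇒(6).** Comparing coefficients of $s^2t^3$ shows that $P_R=P_r$. If $r\ge2$, take $J=I$.

Otherwise choose generators as in Lemma 2(b), and put $S=Q/(f_1,f_2)$. Then $P_R=(1+st^2)P_S$. Setting $s=-1$ shows that the Hilbert series of $R$ is $1-t^2$ times that of $S$. The exact sequence
$$0\to(0:_Sf_3)(-2)\to S(-2)\xrightarrow{\ f_3\ }S\to R\to0$$
now shows that $f_3$ is a nonzerodivisor on $S$. If $r=1$, take $J=(f_1,f_2)$, which has a linear resolution by (3.1). If $r=0$, then $f_1,f_2$ are coprime, so $f_1,f_2,f_3$ is a regular sequence and we take $J=0$.

**(6)⇒(1).** The ring $Q$ is Koszul. Apply Lemma 4 to $Q\to Q/J$, and then to each successive quotient $S\to S/qS$ by a quadric nonzerodivisor $q$. The lemma applies to these quotients because $0\to S(-2)\to S$ resolves $S/qS$.

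**(6)⇒(4).** The ring $Q/J$ has property (4), since all of its Koszul homology in positive homological degree lies in the linear strand. It remains to show that (4) passes from $S$ to $T=S/qS$ when $q$ is a quadric nonzerodivisor.

Choose $a\in K_1^S$ of internal degree $2$ with $\partial a=q$. Its image in $K^T$ is a cycle in the linear strand. Let $w\in K^S$ lift a cycle of $K^T$, so that $\partial w=qv$ for some $v$. Then $q\,\partial v=0$, so $v$ is a cycle of $K^S$. By the Leibniz rule, so is $w-av$. The identity
$$w=(w-av)+av$$
shows that $H(K^T)$ is generated by the image of $H(K^S)$ and the class of $a$. Hence $T$ has property (4).

**(4)⇒(5).** Tensor $K$ with the exact sequences
$$0\to I\to Q\to R\to0\qquad\text{and}\qquad 0\to Z\to Q(-2)^3\to I\to 0 .$$
Since $K$ resolves $k$ and $Z\subseteq\mathfrak m\,Q(-2)^3$, the connecting maps give graded isomorphisms
$$H_1(K^R)\cong I/\mathfrak mI,\qquad \theta\colon H_2(K^R)\xrightarrow{\ \cong\ }H_1(K\otimes I)\xrightarrow{\ \cong\ }Z/\mathfrak mZ .$$
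Choose $a_i\in K_1$ of internal degree $2$ with $\partial a_i=f_i$. Their classes form a basis of $H_1(K^R)$. By (4), $H_2(K^R)$ is spanned by $H_2(K^R)_3$ and the classes $[a_ia_j]$.

The map $\theta$ takes $H_2(K^R)_3$ to the classes of linear syzygies. The element $\partial(a_ia_j)=f_ia_j-f_ja_i$ lifts to $a_j\otimes e_i-a_i\otimes e_j\in K_1\otimes Q(-2)^3$, whose boundary is $f_je_i-f_ie_j$. So $\theta[a_ia_j]$ is the class of a Koszul syzygy. Therefore $Z=L+B+\mathfrak mZ$, and Nakayama's lemma gives (5). ∎
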